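\documentclass[10pt,reqno,oneside]{amsart}
\usepackage[body={145mm,215mm}]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{trm}{Theorem}[section]
\newtheorem{lem}[trm]{Lemma}
\newtheorem{prop}[trm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[trm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[A short stability proof for a beam with nonlinear feedback]{A short stability proof for an Euler-Bernoulli beam with nonlinear dynamic feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a clamped Euler-Bernoulli beam whose tip body is coupled to nonlinear springs, dampers and strictly passive controllers. We give a short proof that every mild solution is global and approaches the set of equilibria. It rests on the energy balance, one multiplier identity, and two integrations by parts in Duhamel's formula. For linear springs this is the stability theorem of Mileti\'c, St\"urzer, Arnold and Kugi. For nonlinear springs their statement needs a correction, since its hypotheses admit nonzero equilibria. We show that these are the only obstruction, and extend the result from classical to mild solutions.
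\end{abstract}

\maketitle

\section{Introduction}

Let $u(t,x)$, $0\le x\le L$, be the deflection of a uniform beam which is clamped at $x=0$ and carries a rigid body at $x=L$. With a subscript $t$ for time derivatives and primes for $x$-derivatives, the motion obeys
\begin{equation}\label{beam}
\begin{aligned}
\rho u_{tt}+\Lambda u''''&=0, & u(t,0)=u'(t,0)&=0,\\
Ju'_{tt}(t,L)+\Lambda u''(t,L)&=-F_1,\qquad & Mu_{tt}(t,L)-\Lambda u'''(t,L)&=-F_2,
\end{aligned}
\end{equation}
where $\rho,\Lambda,J,M$ are positive constants. Write $q=(u'(t,L),u(t,L))$ for the position of the tip and $p=q_t$ for its velocity. The torque $F_1$ and the force $F_2$ each come from a damper, a spring, and a strictly passive controller with state $z_j\in\R^{n_j}$:
\begin{equation}\label{feedback}
F_j=d_j(p_j)+k_j(q_j)+c_j(z_j),\qquad (z_j)_t=a_j(z_j)+b_j(z_j)p_j,\qquad j=1,2.
\end{equation}

Under linear velocity feedback, the beam \eqref{beam} is asymptotically but not exponentially stable \cite{LM,Rao}, and the energy of its classical solutions is $o(1/t)$ \cite{FP}. Static nonlinear feedback is treated in \cite{MSA,CZ}. Nonlinear dynamic controllers for port-Hamiltonian systems are studied in \cite{SZ,EJP}; these have a positive definite direct feedthrough, which the tip body in \eqref{beam} does not provide.

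The system \eqref{beam}--\eqref{feedback} is due to Mileti\'c, St\"urzer, Arnold and Kugi \cite{MSAK}. They prove global wellposedness, and assert convergence to zero for all mild solutions if the $k_j$ are linear, and for all classical solutions in general \cite[Theorems~4.7, 6.3 and Corollary~7.5]{MSAK}. Their argument follows LaSalle's principle. The $\omega$-limit sets are identified with Holmgren's theorem. For nonlinear springs, precompactness of the trajectories is obtained from higher regularity, estimates for the differentiated system, and a density argument for the domain of the square of the nonlinear generator.

Our aim is a direct proof which needs none of these steps. We show in Theorem~\ref{main} that \emph{every mild solution approaches the set of equilibria}. Hence all mild solutions tend to zero if and only if zero is the only equilibrium. This condition holds whenever $sk_j(s)\ge0$ for all $s$, in particular for linear springs. It does not follow from the hypotheses of \cite{MSAK}: Remark~\ref{counter} gives a counterexample to \cite[Corollary~7.5]{MSAK} as stated. Thus we obtain the stability assertion of \cite{MSAK} in every case in which it is true, and for all initial states of finite energy.

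The idea is to view the nonlinear feedback as an input to a linearly damped beam. Square integrable inputs have no effect as $t\to\infty$. This known fact \cite{Oo} was used for nonlinear damping by Curtain and Zwart \cite{CZ}, whose method is the closest to ours. The energy balance does not make the forces of the springs and controllers square integrable. However, integrating by parts in time replaces them by their derivatives, and the boundary term is precisely the static deflection which they cause. Precompactness then comes out as a consequence.

The assumptions are listed in Section~\ref{S2}. Sections~\ref{S3} and~\ref{S4} contain the evolution equation and its global solvability, with the same state space and Lyapunov function as in \cite{MSAK}. Section~\ref{S5} deals with the linearly damped beam, and Section~\ref{S6} with the stability theorem. Only basic semigroup theory and Barbalat's lemma are used without proof.

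\section{Preliminaries}\label{S2}

A prime on a coefficient function denotes its derivative or Jacobian, and $C$ is a positive constant which may change from line to line. Throughout, we assume for $j=1,2$:
\begin{description}
\item[\textbf{(A1)}] $d_j\in C^1(\R)$, $d_j'(0)>0$, and $sd_j(s)>0$ for $s\ne0$.
\item[\textbf{(A2)}] $k_j\in C^1(\R)$, $k_j'(0)>0$, and $\int_0^sk_j(\sigma)\dd\sigma>0$ for $s\neq0$.
\item[\textbf{(A3)}] $a_j,b_j\in C^1(\R^{n_j};\R^{n_j})$ and $c_j\in C^2(\R^{n_j};\R)$, with $a_j(0)=0$ and $c_j(0)=0$.
\item[\textbf{(A4)}] There is $V_j\in C^1(\R^{n_j};\R)$ with $V_j(0)=0$ and $V_j(z_j)\to\infty$ as $|z_j|\to\infty$, such that $\nabla V_j\cdot b_j=c_j$, and
\[V_j(z_j)>0,\qquad \nabla V_j(z_j)\cdot a_j(z_j)<0\qquad\text{for }z_j\neq0.\]
\end{description}
These conditions are contained in those of \cite{MSAK}.\footnote{The condition $d_j'(s)s\ge0$ printed there is incompatible with $d_j'(0)>0$, and evidently stands for $d_j'(s)\ge0$. We only use the consequence $sd_j(s)>0$, which is also stated there.} They imply $d_j(0)=k_j(0)=0$.

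We merge the two channels. Let $z=(z_1,z_2)\in\R^n$ with $n=n_1+n_2$, let $a(z)=(a_1(z_1),a_2(z_2))$, and define $c(z)$, $d(p)$, $k(q)$ in the same way. Further, set
\[b(z)p=(b_1(z_1)p_1,b_2(z_2)p_2),\quad V(z)=V_1(z_1)+V_2(z_2),\quad U(q)=\sum_{j=1}^2\int_0^{q_j}k_j(s)\dd s.\]
Then $\nabla U=k$, $\nabla V(z)\cdot b(z)p=c(z)\cdot p$, and $\nabla V(z)\cdot a(z)<0$ for $z\ne0$.

\section{The Evolution Equation}\label{S3}

Let $\tilde H_0^r=\{u\in H^r(0,L):u(0)=u'(0)=0\}$ and $m=\operatorname{diag}(J,M)$. The beam with its tip body has the real Hilbert space
\[X=\tilde H_0^2\times L^2(0,L)\times\R^2,\qquad \|(u,v,p)\|^2=\int_0^L\big(\Lambda|u''|^2+\rho|v|^2\big)\dd x+p\cdot mp,\]
as its state space. We introduce the boundary values
\[\Gamma u=(u'(L),u(L)),\qquad Ru=\Lambda\,(u''(L),-u'''(L)),\]
and always write $w=(u,v,p)$ and $q=\Gamma u$ for $w\in X$. Note that $|q|\le C\|w\|$. Integration by parts gives
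\begin{equation}\label{green}
\Lambda\int_0^Lu''''\varphi\dd x=\Lambda\int_0^Lu''\varphi''\dd x-Ru\cdot\Gamma\varphi,\qquad u\in\tilde H_0^4,\ \varphi\in\tilde H_0^2.
\end{equation}
The beam with unit linear damping and a load $h\in\R^2$ at the tip is described by
\begin{gather*}
Aw=\Big(v,\,-\frac\Lambda\rho u'''',\,-m^{-1}(Ru+p)\Big),\qquad Bh=(0,0,m^{-1}h),\\
D(A)=\{w\in X: u\in\tilde H_0^4,\ v\in\tilde H_0^2,\ p=\Gamma v\}.
\end{gather*}
The system \eqref{beam}--\eqref{feedback} now becomes an equation for $y=(w,z)$ in $\HH=X\times\R^n$:
\begin{equation}\label{ivp}
w_t=Aw+B\big[p-d(p)-k(q)-c(z)\big],\qquad z_t=a(z)+b(z)p,\qquad y(0)=y_0.
\end{equation}

\begin{lem}\label{gen}
The operator $A$ has a bounded inverse and generates a $C_0$-semigroup of contractions $(\e^{tA})_{t\ge0}$ in $X$.
\end{lem}

\begin{proof}
By \eqref{green}, $\la Aw,w\ra=-|p|^2$ on $D(A)$. The equation $Aw=(\tilde u,\tilde v,\tilde p)$ prescribes $v=\tilde u$, $p=\Gamma\tilde u$, $u''''=-\rho\tilde v/\Lambda$ and $Ru=-m\tilde p-p$. Integrating twice from $x=L$ and twice from $x=0$ yields a unique $u\in\tilde H_0^4$, which depends continuously on the data. So $A^{-1}$ is bounded on $X$, and $\lambda-A$ is onto for small $\lambda>0$. The Lumer-Phillips theorem \cite[Section~1.4]{Pazy} applies.
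\end{proof}

A mild solution of \eqref{ivp} is a continuous solution of Duhamel's formula with the generator $\operatorname{diag}(A,0)$. In \cite{MSAK} the momenta $mp$ replace $p$, the norm is an equivalent one, and a bounded linear term is moved from the nonlinearity into the generator. None of this changes the mild or classical solutions.

For a continuous $\R^2$-valued function $h$ we set
\[(\Phi h)(t)=\int_0^t\e^{(t-s)A}Bh(s)\dd s.\]

\begin{lem}\label{balance}
Let $w_0\in X$, $h\in C([0,T];\R^2)$ and $w(t)=\e^{tA}w_0+(\Phi h)(t)$. Then $q$ and $\|w\|^2$ are continuously differentiable, with
\begin{equation}\label{bal}
q_t=p,\qquad \tfrac12\big(\|w\|^2\big)_t=p\cdot h-|p|^2.
\end{equation}
In particular,
\begin{equation}\label{adm}
\|(\Phi h)(t)\|\le\|h\|_{L^2(0,t)}.
\end{equation}
\end{lem}

\begin{proof}
If $w_0\in D(A)$ and $h\in C^1$, then $w$ solves $w_t=Aw+Bh$ classically \cite[Corollary~4.2.5]{Pazy}, and \eqref{bal} follows from $\Gamma v=p$ and $\la Bh,w\ra=h\cdot p$. The time-integrated form of \eqref{bal} extends to all $w_0$ and $h$ by density, and its integrands are continuous. For \eqref{adm}, take $w_0=0$ and use $p\cdot h-|p|^2\le|h|^2/4$.
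\end{proof}

\section{Global Solutions}\label{S4}

The total energy is
\[H(y)=\tfrac12\|w\|^2+U(q)+V(z).\]
It is continuous on $\HH$. By (A2) and (A4), its sublevel sets are bounded, and $H(y)\to0$ if and only if $y\to0$.

\begin{trm}\label{exist}
For every $y_0\in\HH$, problem \eqref{ivp} has a unique mild solution on $[0,\infty)$. It is bounded, and it is classical if $y_0\in D(A)\times\R^n$. Moreover,
\begin{equation}\label{diss}
\frac{\mathrm d}{\mathrm dt}H(y)=-p\cdot d(p)+\nabla V(z)\cdot a(z)\le0.
\end{equation}
In particular, the zero solution is stable in the sense of Lyapunov.
\end{trm}

\begin{proof}
The nonlinearity in \eqref{ivp} is a $C^1$-function of $(q,p,z)\in\R^{4+n}$. So it is $C^1$ on $\HH$ and Lipschitz on bounded sets. By \cite[Theorems~6.1.4, 6.1.5]{Pazy} there is a unique maximal mild solution, which is global if it is bounded, and classical if $y_0\in D(A)\times\R^n$. Along this solution, \eqref{bal} and the equation for $z$ give
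\[\tfrac12\big(\|w\|^2\big)_t=-p\cdot\big[d(p)+k(q)+c(z)\big],\quad U(q)_t=k(q)\cdot p,\quad V(z)_t=\nabla V(z)\cdot a(z)+c(z)\cdot p.\]
The sum is \eqref{diss}. Hence $H(y(t))\le H(y_0)$, which implies boundedness and stability.
\end{proof}

\begin{lem}\label{pz}
For every mild solution, $p$ and $d(p)$ belong to $L^2(\R^+;\R^2)$, and $z(t)\to0$ as $t\to\infty$.
\end{lem}

\begin{proof}
Since $H\ge0$, both non-positive terms in \eqref{diss} are integrable over $\R^+$. By (A1), $d_j(s)/s$ extends to a continuous positive function on $\R$. As $p$ is bounded, we get $|p|^2+|d(p)|^2\le C\,p\cdot d(p)$, and the first claim follows.

Both $z$ and $z_t=a(z)+b(z)p$ are bounded. So $t\mapsto\nabla V(z)\cdot a(z)$ is uniformly continuous as well as integrable, and therefore tends to zero (Barbalat's lemma). By (A4), zero is then the only limit point of $z(t)$.
\end{proof}

\section{Decay of the Linear Part}\label{S5}

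The following rate is known; see \cite{FP} for a proof by resolvent estimates. We derive it with the classical multiplier $xu'$. For multiplier arguments with dynamic boundary conditions, compare \cite{Rao,We}.

\begin{lem}\label{decay}
We have $\|\e^{tA}A^{-1}\|\le Ct^{-1/2}$ for $t>0$. Consequently, $\e^{tA}w_0\to0$ as $t\to\infty$ for every $w_0\in X$.
\end{lem}

\begin{proof}
Let $w_0\in D(A)$, $w(t)=\e^{tA}w_0$ and $\mu=\rho\int_0^Lxu'v\dd x$. Then $|\mu|\le C\|w_0\|^2$ and $\mu_t=\int_0^L(\rho xv'v-\Lambda xu'u'''')\dd x$. Integration by parts yields
\[\mu_t+\frac12\int_0^L\big(\rho v^2+3\Lambda|u''|^2\big)\dd x=\frac L2\big(\rho v(L)^2+\Lambda u''(L)^2\big)+\Lambda u'(L)\big(u''(L)-Lu'''(L)\big).\]
Since $u'(L)^2\le L\int_0^L|u''|^2\dd x$, the last term is at most $\Lambda\int_0^L|u''|^2\dd x+C|Ru|^2$. With $v(L)=p_2$ and $Ru=-mp_t-p$ we arrive at
\[\mu_t+\tfrac12\|w\|^2\le C\big(|p|^2+|p_t|^2\big).\]
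Now \eqref{bal} with $h=0$, applied to $w$ and to $w_t=\e^{tA}Aw_0$, shows that
\[2\int_0^\infty\big(|p|^2+|p_t|^2\big)\dd t\le\|w_0\|^2+\|Aw_0\|^2.\]
As $\|w(t)\|$ is non-increasing and $A^{-1}$ is bounded, it follows that
\[t\|w(t)\|^2\le\int_0^t\|w(s)\|^2\dd s\le C\|Aw_0\|^2,\]
with $C$ independent of $w_0$ and $t$. The second claim follows by density of $D(A)$.
\end{proof}

For $X$-valued functions of time we write $w\simeq\tilde w$ if $\|w(t)-\tilde w(t)\|\to0$ as $t\to\infty$. Part (i) of the next lemma is the fact from \cite{Oo} mentioned in the introduction. Part (ii) is a borderline case of an estimate of Wakaiki \cite{Wa}, who treats general input operators with $(-A)^{-\beta}$, $\beta>2$, in place of $A^{-2}$.

\begin{lem}\label{inputs}
Let $h:[0,\infty)\to\R^2$ be continuous.
\begin{enumerate}
\item[(i)] If $h\in L^2(\R^+;\R^2)$, then $\Phi h\simeq0$.
\item[(ii)] If $h(t)\to0$ as $t\to\infty$, then $A^{-2}\Phi h\simeq0$.
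\item[(iii)] If $h\in C^1$, then $\Phi h\simeq A^{-1}\Phi[h_t]-A^{-1}Bh$.
\end{enumerate}
\end{lem}

\begin{proof}
If $h$ vanishes on $[T,\infty)$, then $(\Phi h)(t)=\e^{(t-T)A}(\Phi h)(T)\to0$ by Lemma~\ref{decay}. Approximating $h$ in $L^2$ by such functions and using \eqref{adm}, we obtain (i).

In the same way, (ii) follows by uniform approximation once we know that
\begin{equation}\label{sup}
\|A^{-2}(\Phi h)(t)\|\le C\|h\|_\infty,\qquad t\ge0.
\end{equation}
Cut the integral $(\Phi h)(t)=\int_0^t\e^{sA}Bh(t-s)\dd s$ at $s=1,2,4,\dots$. The first piece has norm at most $\|B\|\|h\|_\infty$. Any other piece extends over an interval $[r,r+\ell]$ with $r=2^\nu$ and $\ell\le r$. It equals $\e^{rA}(\Phi\tilde h)(\ell)$, where $\tilde h=h(t-r-\ell+\cdot)$. By Lemma~\ref{decay} and \eqref{adm},
\[\|A^{-2}\e^{rA}(\Phi\tilde h)(\ell)\|\le\|\e^{rA/2}A^{-1}\|^2\,r^{1/2}\|h\|_\infty\le C\,2^{-\nu/2}\|h\|_\infty.\]
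Summation over $\nu\ge0$ proves \eqref{sup}.

Finally, integrating the derivative of $s\mapsto\e^{(t-s)A}A^{-1}Bh(s)$ over $[0,t]$ gives
\[(\Phi h)(t)=A^{-1}(\Phi[h_t])(t)-A^{-1}Bh(t)+\e^{tA}A^{-1}Bh(0).\]
The last term tends to zero, which proves (iii).
\end{proof}

\section{Asymptotic Stability}\label{S6}

We can now show that the beam approaches the static deflection produced by its own springs.

\begin{prop}\label{static}
Every mild solution of \eqref{ivp} satisfies $w\simeq A^{-1}Bk(q)$.
\end{prop}

\begin{proof}
Let $f=k(q)+c(z)$ and $g(z)=c'(z)a(z)$. By (A3), $g$ is $C^1$ and $g(0)=0$. Since $q_t=p$, both $f$ and $g(z)$ are $C^1$ in time, with
\[f_t=g(z)+\big[k'(q)+c'(z)b(z)\big]p,\qquad g(z)_t=g'(z)a(z)+g'(z)b(z)p.\]
The coefficients of $p$ are bounded along the solution. So by Lemma~\ref{pz}, the two terms containing $p$ are square integrable, and so is $p-d(p)$. By Lemma~\ref{inputs}(i), they may all be dropped under $\Phi$. Starting from Duhamel's formula and using Lemma~\ref{inputs}(iii) twice, we find
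\begin{align*}
w&=\e^{tA}w(0)+\Phi[p-d(p)]-\Phi f\\
&\simeq A^{-1}Bf-A^{-1}\Phi[g(z)]\\
&\simeq A^{-1}Bf+A^{-2}Bg(z)-A^{-2}\Phi[g'(z)a(z)].
\end{align*}
Since $z(t)\to0$, the functions $c(z)$, $g(z)$ and $g'(z)a(z)$ tend to zero. By Lemma~\ref{inputs}(ii), only $A^{-1}Bk(q)$ remains.
\end{proof}

Let
\[\EE=\{(w,0)\in\HH: w=A^{-1}Bk(\Gamma u)\}.\]
Explicitly, $\EE$ consists of the states with $v=0$, $p=0$, $z=0$ and $u\in\tilde H_0^4$ such that
\begin{equation}\label{equi}
u''''=0,\qquad Ru+k(\Gamma u)=0.
\end{equation}
These are the equilibria of \eqref{ivp}.

\begin{trm}\label{main}
Assume {\rm(A1)--(A4)}.
\begin{enumerate}
\item[(i)] Every mild solution of \eqref{ivp} has a precompact trajectory, and $\operatorname{dist}(y(t),\EE)\to0$ as $t\to\infty$.
\item[(ii)] The following are equivalent: all mild solutions tend to zero; all classical solutions tend to zero; $\EE=\{0\}$.
\item[(iii)] The zero solution is always locally asymptotically stable in $\HH$. It is globally asymptotically stable if $sk_j(s)\ge0$ for all $s\in\R$ and $j=1,2$, in particular if the $k_j$ are linear.
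\end{enumerate}
\end{trm}

\begin{proof}
(i) Let $t_i\to\infty$. Along a subsequence, $q(t_i)$ converges to some $q_*\in\R^2$. By Proposition~\ref{static} and Lemma~\ref{pz}, $y(t_i)\to(w_*,0)$ with $w_*=A^{-1}Bk(q_*)$. Continuity of $\Gamma$ gives $\Gamma u_*=q_*$, so $(w_*,0)\in\EE$. As $y$ is continuous, both claims follow.

(ii) This follows from (i), because every element of $\EE$ is a constant classical solution.

(iii) Lyapunov stability was shown in Theorem~\ref{exist}. For an equilibrium, \eqref{equi} and \eqref{green} with $\varphi=u$ give
\[\Lambda\int_0^L|u''|^2\dd x+q\cdot k(q)=0.\]
So $u=0$ as soon as $q\cdot k(q)\ge0$, which proves the global statement. By (A2), $q\cdot k(q)\ge0$ always holds for small $q$. Hence some closed ball around zero contains no other equilibrium. Solutions starting close enough to zero stay in this ball, and tend to zero by (i).
\end{proof}

\begin{rem}\label{counter}
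The condition $\EE=\{0\}$ can fail. Take $L=\Lambda=1$ and
\[k_1(s)=3s^3-12s^2+11s,\qquad k_2(s)=s(1-s)^2.\]
Both functions satisfy (A2); note that $\int_0^sk_1(\sigma)\dd\sigma=\frac14s^2(3s^2-16s+22)>0$ for $s\ne0$. With $d_j(s)=s$, $n_j=1$, $a_j=-z_j$, $b_j=1$, $c_j=z_j$ and $V_j=z_j^2/2$, all hypotheses of \cite{MSAK} hold. But $u(x)=x^2$ solves \eqref{equi}, since $\Gamma u=(2,1)$, $Ru=(2,0)$ and $k(\Gamma u)=(-2,0)$. This constant classical solution contradicts \cite[Corollary~7.5]{MSAK}. The gap is in Step~2 of the proof of \cite[Theorem~5.6]{MSAK}. There the Gagliardo-Nirenberg inequalities are used without their lower order term, and in that form they fail for $x^2$.
\end{rem}

\begin{rem}
If $|\nabla V(z)\cdot a(z)|\ge C|z|^2$ near $z=0$, then $z$ and $f_t$ are square integrable. In that case Proposition~\ref{static} needs only one integration by parts, and Lemma~\ref{inputs}(ii) can be omitted. This inequality is used in \cite{MSAK}, but it does not follow from the hypotheses made there. For example, let $n_j=2$, $V_j=|z_j|^2/2$ and $a_j=Qz_j-|z_j|^2z_j$, where $Q$ is the rotation by $\pi/2$. Then $\nabla V_j\cdot a_j=-|z_j|^4$. The second integration by parts serves to cover such controllers.
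\end{rem}

\section{Conclusions}

The energy balance makes the tip velocity square integrable and drives the controller state to zero. Together with the decay of the linearly damped beam, these two facts force the beam state towards the two-dimensional space $A^{-1}B\R^2$ of static deflections. One argument thus covers linear and nonlinear springs, and mild and classical solutions. Global asymptotic stability is decided by the static problem \eqref{equi} alone.

\end{document}
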